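# Stability and Dimension Reduction for Persistent Homology in Information Space

Claude

*Autonomous unpublished manuscript*

**Abstract.** A collection of discrete probability distributions can be studied by growing relative entropy balls around them and recording the persistent homology of the union. We prove two guarantees for this construction. First, the persistence diagram is stable, with a Lipschitz constant that depends only on the homological dimension and is asymptotically optimal. Second, there is a Johnson–Lindenstrauss theorem: any $n$ points with spread $\sigma$ can be replaced by points in a polylogarithmic (in $n\sigma$) number of dimensions so that the relative entropy radius of every set of at most $k$ points, and hence the diagram, is preserved up to a factor $1+\varepsilon$. No map to Euclidean space achieves this accuracy, and unlike in the Euclidean case, the dependence on the spread cannot be removed.

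## 1 Introduction

*Topological data analysis* describes a finite set of points by the persistent homology of the balls that grow around them [7]. In Euclidean space, this practice rests on two guarantees. The persistence diagram moves little when the points move little [4], and it survives a projection to logarithmically many dimensions [2, 10, 13].

For histograms, the natural dissimilarity is the *relative entropy*, or *Kullback–Leibler divergence*, which has neither symmetry nor a triangle inequality. Edelsbrunner and Wagner [9] showed that Čech complexes nevertheless capture the topology of the union of balls, for this and all other Bregman divergences of Legendre type, and they asked whether the diagrams are stable. Edelsbrunner, Virk and Wagner [8] developed this setting of *information spaces* and compared the relative entropy with the Fisher information metric. They leave stability open, and they ask how dimension reduction affects the topology of the data.

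Earlier dimension reduction in information space concerns pairs of points. Bhattacharya, Kar and Pal [3] treat the Hellinger distance. Abdullah and collaborators [1] treat the Jensen–Shannon divergence, by embedding into Hilbert space and returning to a small, nearly Euclidean patch of the simplex. This route is closed to us, because the radius at which three or more entropy balls meet is not a Euclidean quantity. Our contributions are the following.

- In Section 2, we prove that the bottleneck distance between the $p$-dimensional relative entropy diagrams of two sets is at most $\sqrt{1+\frac12\ln(p+2)}$ times their Hausdorff distance in the Fisher information metric. The squared constant is optimal up to an additive $1$. We also prove stability for a class of Bregman divergences that includes the Itakura–Saito divergence.
- In Sections 3 to 5, we prove our main result: $[\ln (n\sigma)]^{C(k,\varepsilon)}$ dimensions suffice to preserve the relative entropy radii of all subsets of size at most $k$ up to a factor $1+\varepsilon$. Equivalently, we shrink the output alphabet of a channel while preserving the capacity of each of its restrictions to $k$ inputs.
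- In Section 6, we prove that a constant times $\ln\sigma$ dimensions can be necessary, even when this number is linear in $n$.

**Scope of the paper.** The reduction is an existence theorem. The map is nonlinear and depends on the data, and we make no attempt to optimize the exponent.

**Techniques.** We use the localization of electrical flows proved by Schild, Rao and Srivastava [12]. From the recent work of OpenAI on subpolynomial dimension reduction in $L_p$ [11] we take three ideas: reweighting a projection by a fixed point argument, truncating increments by magnitude before projecting and adding them at random, and finishing by separation and sampling. That work preserves distances, which depend only on the increments of the coordinates. The radius also depends on their values, and these are destroyed when coordinates are added. The new part of our argument writes the coordinates as sparse perturbations of constants, which can be added without this loss.

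**Overview.** Section 2 proves stability. Section 3 states the main theorem and derives it from a general compression theorem. Section 4 decomposes the coordinates, and Section 5 merges the pieces. Section 6 proves the lower bound. Section 7 lists open questions.

## 2 Radius and Stability

We express the radius of a set as a maximum of mutual informations, and we bound the speed at which each of them changes when the points move.

**Radius function.** Let $\Omega\subseteq\mathbb R^N$ be a product of open intervals and $F(x)=\sum_j F_j(x_j)$, with each $F_j''$ continuous and positive. The *Bregman divergence* is $D_F(x\|y)=F(x)-F(y)-\langle\nabla F(y),x-y\rangle$. The *information metric*, $d_F$, is the length metric in which a velocity vector has squared norm $\frac12\sum_jF_j''(x_j)\dot x_j^2$. The negative *Shannon entropy*, $E(x)=\sum_j[x_j\ln x_j-x_j]$ on $\mathbb R_+^N$, gives the relative entropy and the Fisher information metric,
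$$d_E(x,y)=\sqrt2\,\|\sqrt x-\sqrt y\|;$$
see [8, Section 3]. The *radius* of $Q=(x_1,\dots,x_k)$ is defined by
$$R_F(Q)^2=\inf_y\max_i D_F(x_i\|y).$$
The sublevel sets of $R_F$ on the subsets of a finite set $X$ are its *Čech complexes*. We write $\mathrm{Dgm}_p(X)$ for their $p$-dimensional persistence diagram and $W_\infty$ for the bottleneck distance.

A *prior* is a probability vector $\lambda\in\mathbb R^k$. With $\bar x=\sum_i\lambda_ix_i$, we set
$$I_\lambda(Q)=\sum\nolimits_i\lambda_iF(x_i)-F(\bar x)=\sum\nolimits_i\lambda_iD_F(x_i\|\bar x).$$
This is concave in $\lambda$ and a sum of nonnegative terms, one per coordinate. For $F=E$ and probability distributions $x_i$, it is the mutual information, and the next lemma is the classic min-max formula for channel capacity [5].

**Lemma 1 (Capacity).** $R_F(Q)^2=\max_\lambda I_\lambda(Q)$.

*Proof.* For every $y$, we have $\sum_i\lambda_iD_F(x_i\|y)=I_\lambda(Q)+D_F(\bar x\|y)\ge I_\lambda(Q)$. Conversely, the derivative of $I_\lambda(Q)$ as $\lambda$ moves toward the $i$-th unit vector is $D_F(x_i\|\bar x)-I_\lambda(Q)$. At a maximizing prior, this is nonpositive for all $i$. ∎

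In particular, the radius of points in the standard simplex, $\Delta$, is the same in $\Delta$ and in $\mathbb R_+^N$. For $F=E$, both $I_\lambda$ and $R_E^2$ are homogeneous of degree one and extend continuously to the closed orthant, which we use freely.

**Moving the points.** Define $\Lambda_k=\sqrt{1+\frac12\ln k}$ if $F=E$. Define $\Lambda_k=\sqrt k$ for any other $F$ such that every $1/\sqrt{F_j''}$ is concave. The latter class contains the Burg entropy, whose divergence is that of Itakura and Saito, and the binary entropy.

**Lemma 2 (Lipschitz Information).** *Let $F$ be one of these functions, and suppose $d_F(x_i,x_i')\le\delta$ for $1\le i\le k$. Then $|\sqrt{I_\lambda(Q)}-\sqrt{I_\lambda(Q')}|\le\Lambda_k\delta$ for every prior. Hence, $|R_F(Q)-R_F(Q')|\le\Lambda_k\delta$.*

*Proof.* We may assume $0<\lambda_i<1$ for all $i$. Set $c_i=1+\frac12\ln\frac1{\lambda_i}$ in the first case and $c_i=\frac1{\lambda_i}$ in the second, so that $\sum_i\lambda_ic_i\le\Lambda_k^2$. Let $f=F_j$, and let $a$ and $\bar a$ be the $j$-th coordinates of $x_i$ and $\bar x$. We claim
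$$(f'(a)-f'(\bar a))^2\le2c_i\,f''(a)\,D_f(a\|\bar a).\tag1$$

For the Shannon entropy, we have $y=a/\bar a\le1/\lambda_i$, so it suffices to show
$$y\ln^2y\le(2+\max\{0,\ln y\})(y\ln y-y+1).$$
Put $z=|\ln y|$. For $y\le1$, this inequality reads $1+z+z^2/2\le e^z$, and for $y\ge1$, it reads $(2-z)e^z\le2+z$. Both follow from the exponential series.

In the second case, set $\varphi(t)=f''(a+t(\bar a-a))$. The argument of $f''$ is a convex combination of points in its domain that gives weight $1-t+t\lambda_i$ to $a$. Concavity implies $\varphi(t)\le(1-t+t\lambda_i)^{-2}f''(a)$, so $\int_0^t\varphi\le tf''(a)/\lambda_i$. Therefore
$$\Big(\int_0^1\varphi\Big)^2=2\int_0^1\varphi(t)\int_0^t\varphi(s)\,ds\,dt\le\frac{2f''(a)}{\lambda_i}\int_0^1t\varphi(t)\,dt .$$
Multiplication by $(\bar a-a)^2$ gives (1).

Now move each $x_i$ to $x_i'$ in unit time, with speed at most $\delta$. By (1) and two applications of the Cauchy–Schwarz inequality,
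$$|\dot I_\lambda|=\Big|\sum_i\lambda_i\langle\nabla F(x_i)-\nabla F(\bar x),\dot x_i\rangle\Big|\le2\delta\sum_i\lambda_i\sqrt{c_iD_F(x_i\|\bar x)}\le2\delta\Lambda_k\sqrt{I_\lambda}.$$
Integration gives the first claim, and Lemma 1 gives the second. ∎

**Theorem 3 (Stability).** *Let $F$ be as in Lemma 2, and let $X,Y\subseteq\Omega$ be finite sets with Hausdorff distance $\delta$ under $d_F$. Then*
$$W_\infty(\mathrm{Dgm}_p(X),\mathrm{Dgm}_p(Y))\le\Lambda_{p+2}\,\delta .$$
*For the Shannon entropy, no constant smaller than $\sqrt{\frac12\ln(p+2)}$ is valid in all dimensions.*

*Proof.* We use the standard argument with correspondences. Let $Z$ be the set of pairs $(x,y)\in X\times Y$ with $d_F(x,y)\le\delta$. It projects onto $X$ and onto $Y$, and we pull back the two radius functions to the full simplex on $Z$. Each projection maps the sublevel complexes onto the Čech complexes, and the preimage of a simplex is a simplex. These maps are therefore homotopy equivalences, and they commute with the inclusions. By Lemma 2, the two functions differ by at most $\Lambda_{p+2}\delta$ on the $(p+1)$-skeleton. The stability theorem for functions [4] gives the inequality.

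For the lower bound, let $X$ consist of $te_1,\dots,te_{p+2}$, in which the $e_i$ are the unit vectors. Any $i$ of these points have squared radius $t\ln i$. The only finite point in $\mathrm{Dgm}_p(X)$ is thus $(\sqrt{t\ln(p+1)},\sqrt{t\ln(p+2)})$. Increasing $\sqrt t$ by a small $\tau$ moves $X$ by $\sqrt2\tau$ and the diagram by $\tau\sqrt{\ln(p+2)}$. ∎

**Remark 1:** The constant does not depend on $N$, on the number of points, or on their distance from the boundary. Since $d_E(x,y)^2\le2D_E(x\|y)$, the theorem also applies when the perturbation is measured by the relative entropy, in either direction.

**Remark 2:** Some assumption on $F$ is needed. For $F(x)=e^x$ and $x<-1$, we have
$$1-R_F(x,0)^2=\min_\lambda[\lambda(1-e^x)+e^{\lambda x}],$$
which is at least $1/(3|x|)$ and tends to $0$ as $x\to-\infty$. Moving $x$ far to the left costs at most $\sqrt2e^{x/2}$ under $d_F$, but it changes $\mathrm{Dgm}_0$ by a constant times $1/|x|$. Not even a Hölder bound holds.

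## 3 Dimension Reduction

From now on, $F=E$. We state the main theorem and reduce it to a statement in which the entropy no longer appears.

**The main theorem.** The *spread* of $X\subseteq\mathbb R_+^N$ is
$$\sigma=\max\Big\{2,\ \frac{\max_{x}\|\sqrt x\|}{\min_{x\ne y}\|\sqrt x-\sqrt y\|}\Big\}.$$
For empirical distributions, it is at most polynomial in the largest sample size.

**Theorem 4 (Dimension Reduction).** *For all $k\ge2$ and $\varepsilon>0$, there is a constant $C$ with the following property. Every set $X\subseteq\mathbb R_+^N$ of $n\ge2$ points with spread $\sigma$ has a map $\Phi\colon X\to\mathbb R_+^m$, with $m\le[\ln(n\sigma)]^C$, such that*
$$e^{-\varepsilon}R_E(Q)\le R_E(\Phi(Q))\le e^{\varepsilon}R_E(Q)$$
*for all $Q\subseteq X$ with at most $k$ points. For $p\le k-2$, the diagrams $\mathrm{Dgm}_p(X)$ and $\mathrm{Dgm}_p(\Phi(X))$, drawn in logarithmic scale, thus have bottleneck distance at most $\varepsilon$.*

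**Remark 3:** The image can be placed in a standard simplex at the price of a common scale factor. Append the coordinate $S-\sum_i\Phi_i(x)$ and divide by $S$. By Lemma 2, the contribution of the new coordinate before the division tends to $0$ as $S\to\infty$.

**Remark 4:** For $X\subseteq\Delta$ and $0<\delta\le\frac12$, we may first move the points to a maximal $\delta$-separated subset. By Lemma 2, $[\ln(n/\delta)]^C$ dimensions then suffice regardless of the spread, with an additional additive error $e^\varepsilon\Lambda_k\delta$.

**Euclidean space by comparison.** The squared radius of $e_1,e_2,e_3$ is $\log_23=1.58\ldots$ times that of an edge. For a Euclidean triangle and its longest edge, this ratio is at most $\frac43$. For $k$ points, the corresponding ratios are $\log_2k$ and less than $2$. Hence no map to Euclidean space, of any dimension, has the accuracy of Theorem 4.

**Contrasts.** We call $\psi\colon\mathbb R^k\to[0,\infty)$ a *contrast* if it is $1$-Lipschitz, depends only on the absolute values of its arguments, satisfies $\psi(\alpha a)=|\alpha|\psi(a)$, and vanishes at $\mathbf 1=(1,\dots,1)$. By Lemma 2 in one dimension,
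$$\psi_\lambda(a)=\sqrt{I_\lambda(a_1^2,\dots,a_k^2)/(2+\ln k)}$$
is a contrast.

Let $X$ be a set of size $n\ge2$, and let $u=(u_1,\dots,u_N)$ be nonnegative functions on $X$ with
$$\|u(x)-u(y)\|\ge1\ \text{ for }x\ne y,\qquad\|u(x)\|\le\sigma,\tag2$$
in which $\sigma\ge2$. Let $\mathcal Q$ be the set of nonconstant tuples $Q=(x_1,\dots,x_k)\in X^k$, and put $d(Q)^2=\sum_i\|u(x_i)-u(x_1)\|^2$. For $f\colon X\to\mathbb R$, we write $f(Q)\in\mathbb R^k$ for its vector of values, and
$$\nabla f(Q)=\frac{f(Q)-f(x_1)\mathbf 1}{d(Q)},\qquad\psi_Q(f)=\frac{\psi(f(Q))}{d(Q)} .$$
For a family of functions, we write $\Psi_Q(u)^2=\sum_j\psi_Q(u_j)^2$. Note that $\psi_Q(f)\le|\nabla f(Q)|$ and $\sum_j|\nabla u_j(Q)|^2=1$.

**Theorem 5 (Compression).** *Let $\mathcal F$ be a finite set of contrasts, $\varepsilon>0$, and $u$ as in (2). There is a family $h$ of at most $[\ln(n\sigma)]^C$ functions on $X$, with $C=C(k,\varepsilon,|\mathcal F|)$, such that $|\Psi_Q(h)^2-\Psi_Q(u)^2|\le\varepsilon$ for all $\psi\in\mathcal F$ and $Q\in\mathcal Q$.*

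*Proof of Theorem 4 from Theorem 5.* Assume $\varepsilon<1$, and scale $X$ so that $u(x)=\sqrt x$ satisfies (2). Let $\mathcal F$ consist of the $\psi_\lambda$ whose priors have entries that are multiples of $1/\lceil k/\varepsilon\rceil$. Set $\Phi_i(x)=h_i(x)^2$. For these priors,
$$|I_\lambda(\Phi(Q))-I_\lambda(Q)|\le\varepsilon(2+\ln k)\,d(Q)^2 .$$
The Jensen–Shannon divergence of $x$ and $y$ is $I_{(1/2,1/2)}(x,y)$, and it is at least $\frac{\ln2}4d_E(x,y)^2$ by [8, Section 4]. Hence $d(Q)^2\le\frac{2k}{\ln2}R_E(Q)^2$.

For every prior $\lambda$, there is a prior $\lambda'\ge(1-\varepsilon)\lambda$ in our finite set, and $I_{\lambda'}\ge(1-\varepsilon)I_\lambda$ by concavity. By Lemma 1, the two squared radii therefore agree up to a factor $1\pm O_k(\varepsilon)$. Sets with fewer than $k$ points are covered by tuples with repetitions. It remains to rename $\varepsilon$ and to replace zero coordinates by tiny positive ones. ∎

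## 4 Bands and Levels

We begin the proof of Theorem 5. Call $|\nabla u_j(Q)|$ the *level* of the $j$-th coordinate on $Q$, and its square the *energy*. At most $1/L^2$ coordinates have level above $L$, which suggests sampling those of level about $L$ at a rate about $L^2$. The obstacle is that the level changes from tuple to tuple. In this section, we split each coordinate into a low-level part and a sparse remainder.

**Conventions.** We assume that $\varepsilon$ is small in terms of $k$, and we write $\lesssim$ for an inequality up to a factor that depends only on $k$. It suffices to prove Theorem 5 with error $\lesssim\varepsilon$. We fix the constants
$$\eta=\varepsilon e^{-2/\varepsilon},\quad\omega=\varepsilon^2\eta,\quad\kappa=\frac3{\varepsilon^2\omega},\quad q=\Big\lceil\frac{\kappa^2}{\omega\varepsilon^2}\Big\rceil,$$
and the parameters
$$\ell=\ell_0\ln(n\sigma),\quad M=\ell^7,\quad T=M^{2q}.$$
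Here $\ell_0$ is sufficiently large in terms of $k$, $\varepsilon$ and $|\mathcal F|$, so that $\ell$ exceeds every constant that arises.

Associate with $u_j$ the vector of all numbers $\psi(u_j(Q))^2$ and $u_j(x)u_j(y)$. By Carathéodory's theorem for cones, the sum of these vectors is a nonnegative combination of at most $n^k|\mathcal F|+n^2$ of them. After rescaling these coordinates and dropping the others, we may assume $N\le n^k|\mathcal F|+n^2$.

**Values.** The first lemma says that we need the value of a coordinate only up to a small *relative* error, even if its increments are much smaller than its value.

**Lemma 6 (Shift).** *Let $\psi$ be a contrast, and let $f,f'$ be functions on $X$ with $f\ge0$ and $\bar a=\max_Qf>0$. Then*
$$|\psi_Q(f')-\psi_Q(f)|\lesssim|\nabla(f'-f)(Q)|+|\nabla f(Q)|\min\Big\{1,\frac{|f'(x_1)-f(x_1)|}{\bar a}\Big\}.$$

*Proof.* Put $a=f(Q)$ and $c=f'(x_1)-f(x_1)$. The distance from $f'(Q)$ to $a+c\mathbf 1$ is $d(Q)|\nabla(f'-f)(Q)|$. Both $\psi(a)$ and $\psi(a+c\mathbf 1)$ lie between $0$ and $d(Q)|\nabla f(Q)|$. Furthermore,
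$$a+c\mathbf 1=(1+c/\bar a)\,a+(c/\bar a)(\bar a\mathbf 1-a),$$
so they differ by at most $|c/\bar a|\,(\psi(a)+|\bar a\mathbf 1-a|)\lesssim|c/\bar a|\,d(Q)|\nabla f(Q)|$. ∎

Next we sort the values into bands, using the familiar device of a slowly turning logarithmic spiral.

**Lemma 7 (Bands).** *There is a family $v=(v_j)_{j\in J}$, with $|J|\le\ell N$, partitioned into at most $\ell$ bands $J_s$, and there are numbers $\beta_s>0$ with $0\le v_j\le\beta_s$ for $j\in J_s$, such that the following hold for all $Q$ and $\psi$. Write $g_j=\nabla v_j$, and call $j\in J_s$ faint on $Q$ if $\max_Qv_j<\eta\beta_s$. Then*
$$\sum_j|g_j(Q)|^2\le2,\qquad|\Psi_Q(v)-\Psi_Q(u)|\lesssim\varepsilon,\qquad\sum_{j\text{ faint}}|g_j(Q)|^2\lesssim\varepsilon^2 .$$

*Proof.* Replace $u_j$ by $\max\{u_j,\varepsilon/\sqrt N\}$, keeping $d(Q)$ as it was. This increases no level and changes $\Psi_Q$ by $\lesssim\varepsilon$, since $d(Q)\ge1$.

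For $s\in\mathbb Z$, let $\gamma_s(y)=\cos\frac\pi2(\varepsilon\ln y-s)$ if $|\varepsilon\ln y-s|\le1$, and $\gamma_s(y)=0$ otherwise. The curve $y\mapsto(\gamma_s(y))_s$ lies on the unit sphere and has speed $\pi\varepsilon/(2y)$. Define $v_{(j,s)}=u_j\gamma_s(u_j)$ and $\beta_s=e^{(s+1)/\varepsilon}$. At most $\ell$ values of $s$ give nonzero functions.

Fix $Q$, put $\bar u_j=\max_Qu_j$, and compare $v$ with $\tilde v_{(j,s)}=u_j\gamma_s(\bar u_j)$. At each point of $Q$, the Euclidean distance between $(v_{(j,s)})_s$ and $(\tilde v_{(j,s)})_s$ is at most
$$\tfrac{\pi\varepsilon}2\,u_j\ln(\bar u_j/u_j)\le\tfrac{\pi\varepsilon}2(\bar u_j-u_j)\lesssim\varepsilon\,d(Q)|\nabla u_j(Q)|.$$
The two families thus differ by $\lesssim\varepsilon d(Q)$ on $Q$. The family $\tilde v$ has the same total energy and the same $\Psi_Q$ as $u$, which gives the first two claims.

If $\gamma_s(\bar u_j)\ge\varepsilon$, then $\max_Qv_{(j,s)}\ge\varepsilon e^{(s-1)/\varepsilon}=\eta\beta_s$. A faint index therefore has $\gamma_s(\bar u_j)<\varepsilon$. At most two of the $\gamma_s(\bar u_j)$ are nonzero for each $j$, so the faint indices carry energy at most $2\varepsilon^2$ in $\tilde v$. This gives the third claim. ∎

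**Thresholds.** Let $\mathcal L$ be the set of integer powers of $M^2$ between $\varepsilon/(T\sqrt{|J|})$ and $2T$. It has at most $\ell$ elements, which we call *thresholds*. Write $g_j^{\le L}(Q)$ for $g_j(Q)$ if $|g_j(Q)|\le L$, and for $0$ otherwise, and put $g_j^{>L}=g_j-g_j^{\le L}$. Our errors will be charged to the energy in the *transition zone* around a threshold:
$$e_{s,L}(Q)=\ell^{-3}+\sum_{j\in J_s:\ L/M<|g_j(Q)|\le ML}|g_j(Q)|^2 .$$
The zones of different thresholds are disjoint. Since $\ell^{11}/M^2=\ell^{-3}$, any numbers $\alpha_j\in[0,1]$ satisfy
$$\sum_{j\in J_s}\alpha_j\lesssim\frac{\ell^{11}}{L^2}\quad\Longrightarrow\quad\sum_{j\in J_s}\alpha_j|g_j^{\le L}(Q)|^2\lesssim e_{s,L}(Q).\tag3$$

**Projections.** The truncation $g_j^{>L}$ is usually not of the form $\nabla f$, so we project it. For a band $s$ and a threshold $L$, put $t=M\beta_s/L$ and
$$Df(Q)=\nabla f(Q)+\big(f(x_1)/t,0,\dots,0\big).$$
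The first entry of $\nabla f(Q)$ is always zero, and we use it here to record the value of $f$. The map $D$ is injective. Given a positive probability measure $\mu$ on $\mathcal Q$, let $\Pi=\Pi_{s,L}$ be the orthogonal projection onto the image of $D$ in $L_2(\mu;\mathbb R^k)$. We need the following result.

**Localization** [12, Theorem 1.5]. *Let $B$ be the signed edge-vertex incidence matrix of a connected graph with $n'$ vertices, and let $K$ be a positive diagonal matrix. Take the orthogonal projection onto the image of $KB$, and replace its entries by their absolute values. The resulting matrix has spectral norm $O(\log^2n')$.*

Loops and parallel edges may be allowed. A loop adds a zero row and column, and splitting an edge into parallel copies conjugates the resulting matrix by an isometry. The next lemma adapts the reweighting in [11] to several projections at once.

**Lemma 8 (Weights).** *For every probability measure $\mu_0$ on $\mathcal Q$, there is a positive probability measure $\mu\ge\mu_0/4$ such that, for all $s$, $L$, $Q$ and all finite families $G_j\colon\mathcal Q\to\mathbb R^k$,*
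$$\sum_j|\Pi_{s,L}G_j(Q)|\le2\ell^4\max_{Q'}\sum_j|G_j(Q')|.\tag4$$

*Proof.* Add a vertex $*$ to $X$, at which all functions vanish. For each $Q$, draw edges from $x_1$ to $x_2,\dots,x_k$, with weight $\sqrt{\mu(Q)}/d(Q)$, and an edge from $x_1$ to $*$, with weight $\sqrt{\mu(Q)}/t$. Conjugated by $\sqrt\mu$, the projection $\Pi_{s,L}$ is that of the Localization Theorem for this graph.

Let $P_{s,L}(Q,Q')$ be the sum of the absolute values in the $k\times k$ block of $\Pi_{s,L}$ indexed by $Q,Q'$. Testing on the vector $\sqrt\mu$ gives
$$\sum_{Q,Q'}\mu(Q)P_{s,L}(Q,Q')\lesssim\log^2(n+1).$$
Hence $S_\mu(Q)=1+\sum_{s,L,Q'}P_{s,L}(Q,Q')$ satisfies $\int S_\mu\,d\mu\le\ell^4$. With $\mu_1$ the uniform measure, the map
$$\mu\mapsto\frac{\mu_0+\mu_1}4+\frac{S_\mu\,\mu}{2\int S_\mu\,d\mu}$$
sends the compact convex set of probability measures $\mu\ge(\mu_0+\mu_1)/4$ continuously to itself. At a Brouwer fixed point, we have $S_\mu(Q)\le2\int S_\mu\,d\mu\le2\ell^4$ for all $Q$. This implies (4). ∎

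We fix this measure $\mu$ and use it for all norms and scalar products of functions on $\mathcal Q$.

**Lemma 9 (Low Pass).** *For every band $s$ and threshold $L$, there are functions $o_j\colon X\to[-\beta_s,2\beta_s]$, for $j\in J_s$, such that $o_j$ and $w_j=v_j-o_j$ satisfy, for all $x$ and $Q$,*
$$|\nabla o_j(Q)|\lesssim\ell^4L,\qquad\sum_j|w_j(x)|\lesssim\frac{\ell^{11}\beta_s}{L^2},\qquad\sum_j|\nabla w_j(Q)|\lesssim\frac{\ell^{15}}L,\tag5$$
$$\sum_j\|\nabla o_j-g_j^{\le L}\|^2\lesssim\int e_{s,L}\,d\mu.\tag6$$

*Proof.* Put $G_j=g_j^{>L}$ and $H_j=Dv_j-G_j$. These two functions are pointwise orthogonal. Since $v_j/t\le L/M$, we have $|H_j|\le2L$, and by Lemma 7, we have $\sum_j|G_j|\le2/L$.

Define $\tilde w_j$ by $D\tilde w_j=\Pi G_j$, and put $\tilde o_j=v_j-\tilde w_j$, so that $D\tilde o_j=\Pi H_j$. Then (4) gives
$$|\nabla\tilde o_j|\le4\ell^4L,\qquad\sum_j|D\tilde w_j|\le4\ell^4/L.$$
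The first entry in the latter bound gives $\sum_j|\tilde w_j(x)|\le4\ell^4t/L=4\ell^{11}\beta_s/L^2$.

Since $G_j+H_j$ is fixed by $\Pi$, we have
$$\|\nabla\tilde o_j-g_j^{\le L}\|^2\le\|G_j-\Pi G_j\|^2=\langle G_j,\Pi H_j-H_j\rangle=\langle G_j,\Pi H_j\rangle .$$
Write $G_j=G_j'+G_j''$ and $H_j=H_j'+H_j''$, in which $G_j'$ and $H_j'$ are the parts of $g_j$ in the transition zone, above and below $L$. Then $\sum_j|G_j''|\le2/(ML)$, $|H_j'|\le L$, and $|H_j''|\le2L/M$. We split
$$\langle G_j,\Pi H_j\rangle=\langle G_j',\Pi H_j'\rangle+\langle G_j'',\Pi H_j'\rangle+\langle G_j,\Pi H_j''\rangle .$$
The first term is at most $\|G_j'\|\|H_j'\|$, which sums to at most $\int e_{s,L}\,d\mu$. By (4) applied to single functions, the other two terms sum to at most $12\ell^4/M=12\ell^{-3}$. This proves (5) and (6) for $\tilde o_j$ and $\tilde w_j$.

Finally, let $o_j$ be $\tilde o_j$ clipped to $[-\beta_s,2\beta_s]$. Then $|\nabla o_j|\le|\nabla\tilde o_j|$ and $|w_j|\le|\tilde w_j|$. Given $Q$, set $\alpha_j=1$ if $|\tilde w_j|>\beta_s$ somewhere on $Q$, and $\alpha_j=0$ otherwise. We have $\sum_j\alpha_j\lesssim\ell^{11}/L^2$ and
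$$|\nabla(o_j-\tilde o_j)(Q)|\le\alpha_j|\nabla\tilde o_j(Q)|.$$
This gives the last bound in (5). It also gives
$$|\nabla o_j-g_j^{\le L}|\le2|\nabla\tilde o_j-g_j^{\le L}|+\alpha_j|g_j^{\le L}|$$
at $Q$, so (6) follows from (3). ∎

## 5 Merging Coordinates

We now add random subsets of the pieces to suitable constants. This produces one random function that imitates the entire family $u$.

**Windows.** Split $\mathcal L$ into $q$ geometric progressions with ratio $T$. The transition zones are disjoint and the total energy is at most $2$, so one of the progressions, $L_0<L_1<\dots<L_z$, satisfies
$$\sum_s\sum_{i=0}^z\int e_{s,L_i}\,d\mu\le\frac2q+\frac1\ell\le\frac3q.\tag7$$
By the definition of $\mathcal L$, we have $L_0\le\varepsilon/\sqrt{|J|}$ and $L_{z-1}\le2\le L_z$. A *window* is a band $s$ together with consecutive members $L$ and $L'=TL$ of this progression.

Fix a window and write $\beta=\beta_s$. Let $o_j,w_j$ and $o_j',w_j'$ be the functions of Lemma 9 for $L$ and for $L'$. The *active* indices on $Q$ are
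$$A=\{j\in J_s : L<|g_j(Q)|\le L'\}.$$
They satisfy $|A|\le2/L^2$ and $\sum_{j\in A}|g_j(Q)|\le2/L$. For a typical active index, $o_j'$ is close to $v_j$ on $Q$, while $o_j$ is nearly constant. We sort the indices by this constant.

Let $\nu$ be the measure $db/(\omega\beta)$ on $[-2\beta,3\beta]$, which has mass $5/\omega$. Let $\chi_b$ be equal to $1$ on $[b,b+\omega\beta]$, equal to $0$ at distance $\varepsilon^2\omega\beta$ or more from this interval, and linear in between. For $y\in[-\beta,2\beta]$, we have
$$\nu\{b:\chi_b(y)=1\}=1,\qquad\nu\{b:0<\chi_b(y)<1\}=2\varepsilon^2.\tag8$$
Let the $\xi_j$ be independent, equal to $1$ with probability $\theta=L^2/\ell^{35}$, and equal to $0$ otherwise. For each offset $b$, we define
$$f_j=(o_j'-o_j)\,\chi_b(o_j),\qquad h=b+\sum_{j\in J_s}\xi_jf_j .$$
Given $Q$ and $\psi$, put $c_j=\chi_b(o_j(x_1))$ and
$$Y=\Big(\sum_{j\in A}\xi_jc_j^2\,\psi_Q(v_j)^2\Big)^{1/2}.$$
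This is what we would obtain by keeping the selected active coordinates separate.

**Lemma 10 (Merging).** *For every window, offset and tuple, $\mathbb E\exp\big(|\nabla h(Q)|/(\ell^5TL)\big)\le6$. Furthermore, for every contrast,*
$$\frac1\theta\,\mathbb E|\psi_Q(h)-Y|^2\lesssim\rho(Q)+\sum_{j\in A}c_j^2|g_j(Q)|^2\big(\varepsilon^2+1_{c_j<1}+1_{j\text{ faint}}\big),\tag9$$
*in which $\rho$ does not depend on $\psi$ and satisfies $\int\rho\,d\mu\lesssim\kappa^2\int(e_{s,L}+e_{s,L'})\,d\mu$.*

*Proof.* We evaluate all gradients at $Q$. Put $\alpha_j=\max_Q|o_j'-o_j|/(3\beta)\in[0,1]$. Since $o_j'-o_j=w_j-w_j'$, (5) gives
$$\sum_j\alpha_j\lesssim\ell^{11}/L^2,\qquad\sum_j|f_j(x_1)|\lesssim\ell^{11}\beta/L^2.$$
The product rule gives
$$|\nabla f_j-c_j\nabla(o_j'-o_j)|\le\kappa\,\alpha_j|\nabla o_j|.\tag{10}$$
With (5), this implies $|\nabla f_j|\le\ell^5TL$ and $\sum_j|\nabla f_j|\le\ell^{16}/L$. The numbers $a_j=|\nabla f_j|/(\ell^5TL)$ thus lie in $[0,1]$ and satisfy $\theta\sum_ja_j\le1$. Hence $\mathbb E\exp(\sum_j\xi_ja_j)\le\exp((e-1)\theta\sum_ja_j)\le6$, which is the first claim.

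Define $r_j=\nabla f_j-1_{j\in A}\,c_jg_j$, and note that $1_{j\in A}\,g_j=g_j^{\le L'}-g_j^{\le L}$. By (10),
$$|r_j|\le|\nabla o_j'-g_j^{\le L'}|+(1+\kappa)|\nabla o_j-g_j^{\le L}|+\kappa\alpha_j|g_j^{\le L}|.$$
By (3) and (6), the function $\rho=\sum_j|r_j|^2+e_{s,L'}/\eta$ therefore has the claimed integral. Since $\sum_j|r_j|\lesssim\ell^{16}/L$, the random vector $r=\sum_j\xi_jr_j$ satisfies
$$\frac1\theta\,\mathbb E|r|^2\le\sum_j|r_j|^2+\theta\Big(\sum_j|r_j|\Big)^2\lesssim\sum_j|r_j|^2+\ell^{-3}\le\rho.\tag{11}$$

For $j\in A$, set $Z_j=1$ if $c_j<1$, if $j$ is faint, or if another member of $A$ is selected. Otherwise, set $Z_j=\min\{1,|h(x_1)-v_j(x_1)|/(\eta\beta)\}$. We claim
$$|\psi_Q(h)-Y|\lesssim|r|+\sum_{j\in A}\xi_jc_j|g_j|Z_j.\tag{12}$$
Indeed, $\nabla h=r+\sum_{j\in A}\xi_jc_jg_j$. If $Z_j=1$ for all selected $j\in A$, then the right side of (12) bounds both $\psi_Q(h)$ and $Y$. Otherwise, exactly one $j\in A$ is selected, it is not faint, and $c_j=1$. In this case, $Y=\psi_Q(v_j)$ and $\nabla(h-v_j)=r$, so (12) is Lemma 6.

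Condition on $\xi_j=1$. Another member of $A$ is selected with probability at most $\theta|A|\le2\ell^{-35}$. If $c_j=1$, then
$$h(x_1)-v_j(x_1)=[b-o_j(x_1)]-w_j'(x_1)+\sum_{i\ne j}\xi_if_i(x_1).$$
The bracket has absolute value at most $\omega\beta=\varepsilon^2\eta\beta$, and the last sum has expected absolute value $\lesssim\ell^{-24}\beta$. Using $Z_j^2\le Z_j$, we get
$$\mathbb E[Z_j^2\mid\xi_j=1]\lesssim\varepsilon^2+1_{c_j<1}+1_{j\text{ faint}}+|w_j'(x_1)|/(\eta\beta).$$
We have $|w_j'|\le2\beta$, so (3) and (5) at the threshold $L'$ give
$$\sum_{j\in A}|g_j|^2|w_j'(x_1)|/(\eta\beta)\lesssim e_{s,L'}/\eta\le\rho.$$
Finally, expanding the square yields
$$\frac1\theta\,\mathbb E\Big(\sum_{j\in A}\xi_jc_j|g_j|Z_j\Big)^2\le\sum_{j\in A}c_j^2|g_j|^2\,\mathbb E[Z_j^2\mid\xi_j=1]+\theta\Big(\sum_{j\in A}|g_j|\Big)^2,$$
and the last term is at most $4\ell^{-35}\lesssim\rho$. Together with (11) and (12), this proves (9). ∎

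**All windows together.** Call a random function $h$ on $X$ *tame* if
$$\mathbb E\exp\big(|\nabla h(Q)|/(\ell^{24}T)\big)\le6\quad\text{for all }Q.$$
This condition does not involve $\mu$, and it is preserved by taking mixtures.

**Lemma 11 (Average Accuracy).** *For every probability measure $\mu_0$ on $\mathcal Q$, there is a tame random function $\hat h$ with*
$$\int\max_{\psi\in\mathcal F}\big|\mathbb E\psi_Q(\hat h)^2-\Psi_Q(u)^2\big|\,d\mu_0\lesssim\varepsilon .$$

*Proof.* Take $\mu$ from Lemma 8. Let $\Theta$ be the measure on windows, offsets and selections that sums over the windows, integrates over $\nu$, and takes the expectation over $\xi$. Its mass is $W\le5\ell^2/\omega\le\ell^3$. Draw from $\Theta/W$ and set $\hat h=\sqrt{W/\theta}\,h$. Since $\sqrt{W/\theta}\le\ell^{19}/L$, this function is tame by Lemma 10. Moreover,
$$\mathbb E\psi_Q(\hat h)^2=\int\theta^{-1}\psi_Q(h)^2\,d\Theta .$$

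On a given tuple, every index with level above $L_0$ is active in exactly one window. The other indices carry energy at most $|J|L_0^2\le\varepsilon^2$. By (8), we get
$$\Big|\Big(\int\theta^{-1}Y^2\,d\Theta\Big)^{1/2}-\Psi_Q(v)\Big|\lesssim\varepsilon .$$

Now integrate (9) over the offsets and sum over the windows. By (8) and Lemma 7, the second term contributes $\lesssim\varepsilon^2$ for every $Q$. By (7), the $\mu$-average of the contribution of the first term is $\lesssim\kappa^2/(\omega q)\le\varepsilon^2$. The triangle inequality in $L_2(\Theta)$ and Lemma 7 now give
$$\big|(\mathbb E\psi_Q(\hat h)^2)^{1/2}-\Psi_Q(u)\big|\le\delta(Q),$$
in which $\delta$ does not depend on $\psi$ and $\int\delta^2\,d\mu\lesssim\varepsilon^2$. Since $\Psi_Q(u)\le1$, the squares differ by at most $2\delta+\delta^2$. The claim follows from $\mu_0\le4\mu$. ∎

*Proof of Theorem 5.* Let $c\varepsilon$ be the bound in Lemma 11. As $h$ ranges over the tame random functions, the vectors
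$$\big(\mathbb E\psi_Q(h)^2-\Psi_Q(u)^2\big)_{Q,\psi}$$
form a convex set. Suppose it misses the open cube of radius $2c\varepsilon$ around the origin. Then there is a vector $\zeta$, with $\sum|\zeta(Q,\psi)|=1$, whose scalar product with every point of the set is at least $2c\varepsilon$. This contradicts Lemma 11 for $\mu_0(Q)=\sum_\psi|\zeta(Q,\psi)|$. Hence a single tame $h$ has error less than $2c\varepsilon$ for all $Q$ and $\psi$.

Put $B=\ell^{26}T$, and take $m=\lceil\ell^2B^4\rceil$ independent copies $h_1,\dots,h_m$ of this function. Both $m$ and $|\mathcal Q||\mathcal F|$ are at most $e^\ell$. By tameness, $|\nabla h(Q)|>B$ has probability at most $6e^{-\ell^2}$, so with probability above $\frac12$ it happens for no copy and no tuple. Also by tameness, truncating $\psi_Q(h)^2$ at $B^2$ changes its expectation by at most $6B^2e^{-\ell^2}\le\varepsilon$.

By Hoeffding's inequality, the average of the $m$ truncated values deviates from its expectation by more than $\varepsilon$ with probability at most $2e^{-2\varepsilon^2\ell^2}$. With probability above $\frac12$, this happens for no $Q$ and no $\psi$. For an outcome that avoids both bad events, the family $(h_i/\sqrt m)_i$ has error $\lesssim\varepsilon$. Its size is $m\le\ell^{107+56q}\le[\ln(n\sigma)]^C$. ∎

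## 6 The Role of the Spread

The Johnson–Lindenstrauss lemma does not mention the spread. In information space it is needed, because a point may have to provide a coordinate of the right size for every scale at which it has neighbors.

**Theorem 12 (Lower Bound).** *There is a constant $c>0$ such that, for every integer $S\ge1$, some set of $20S+1$ points with spread at most $3\cdot2^S$ has the following property. Every map to $\mathbb R_+^m$ that preserves the squared radii of all subsets of size at most $20$ up to a factor $1\pm0.01$ has $m\ge cS$.*

*Proof.* Use coordinates indexed by $1\le s\le S$ and $1\le i\le20$. Let $x=\sum_{s,i}4^se_{s,i}$ and $y_{s,i}=x-4^se_{s,i}$. By Lemma 1, the pair $x,y_{s,i}$ has squared radius $4^s/e$. Any $l\ge2$ of the points $y_{s,i}$ with the same $s$ have squared radius $4^s(l-1)\ln\frac l{l-1}$.

Let $\Phi$ be a map as in the statement, $z=\Phi(x)$, and $\gamma=3m/S$. We may assume that $\gamma$ is small. For each $j$, the sum over $s$ of $\min\{z_j/4^s,4^s/z_j\}$ is less than $3$. Hence there is an $s$ for which the sum of these minima over $j$ is at most $\gamma$. Rescale so that $4^s$ becomes $1$. The coordinates of $z$ are now either *small*, with total at most $\gamma$, or *large*, each at least $1/\gamma$.

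Put $a_i=\sqrt{\Phi(y_{s,i})}$. For the $j$-th coordinates of $a_1,\dots,a_{20}$, let $V_j$ be the variance, $U_j$ the mean square, and $I_j$ the contribution to the information of the points $\Phi(y_{s,i})$ under the uniform prior.

*Pairs.* The two-point logarithmic Sobolev inequality [6, Theorem A.2] states that, for nonnegative numbers $a,a'$,
$$I_\lambda(a^2,a'^2)\le\lambda_1\lambda_2\,\frac{\ln\lambda_1-\ln\lambda_2}{\lambda_1-\lambda_2}\,(a-a')^2 ,$$
and the factor on the right is at most $\frac12$. Hence $\frac12\|a_i-a_{i'}\|^2\ge0.99\ln2$ for $i\ne i'$, which gives $\sum_jV_j\ge0.95\cdot0.99\ln2$.

*Large coordinates.* The Jensen–Shannon bound used in Section 3 gives $\|a_i-\sqrt z\|^2\le2$, and thus $\sum_jV_j\le2$. In a large coordinate, the twenty values agree up to a factor $1+O(\sqrt\gamma)$. Taylor expansion gives $I_j\ge(2-O(\sqrt\gamma))V_j$.

*Small coordinates.* If $U_j>0$, Jensen's inequality and the tangent to the logarithm at $\frac12$ give
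$$I_j\ge-U_j\ln(1-V_j/U_j)\ge2V_j-(1-\ln2)U_j .$$
Restrict the pair $z,\Phi(y_{s,i})$ to the small coordinates and move $z$ to the origin. By Lemma 2, the squared radius is now at most $1.01/e+O(\sqrt\gamma)$. It equals $1/e$ times the sum of the small coordinates of $\Phi(y_{s,i})$. The $U_j$ of the small coordinates therefore sum to at most $1.01+O(\sqrt\gamma)$.

Adding up, we get
$$0.985>1.01\cdot19\ln\tfrac{20}{19}\ge\sum_jI_j\ge1.881\ln2-1.01(1-\ln2)-O(\sqrt\gamma)>0.993-O(\sqrt\gamma).$$
Thus $\gamma$ is bounded from below by a positive constant. ∎

**The divergence by comparison.** Theorem 4 has no counterpart for the relative entropy itself on the closed orthant, even at polynomial spread. Take the $n=2N$ points $e_i$ and $\mathbf 1-e_i$, with $N\ge3$. The divergence from $e_i$ to $\mathbf 1-e_{i'}$ is infinite exactly when $i=i'$. A map with finite distortion must preserve this pattern. For each $i$, it therefore needs a coordinate in which the image of $\mathbf 1-e_i$ vanishes and the images of all other $\mathbf 1-e_{i'}$ do not. This requires $n/2$ dimensions.

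## 7 Discussion

The relative entropy has no triangle inequality and admits no dimension reduction, but the persistent homology it defines is stable and can be reproduced in few dimensions. The two results are linked, since the Lipschitz bound behind stability is the only analytic property of the entropy that the compression theorem uses. Theorem 5 applies to every finite collection of contrasts, so one map can preserve the radii, the mutual informations for prescribed priors, and the Fisher information metric simultaneously.

We close with three open questions.

- Our exponent grows exponentially in $1/\varepsilon$. Do $C(k,\varepsilon)[\ln(n\sigma)]^c$ dimensions suffice for an absolute constant $c$?
- Can the map be computed efficiently, and can it be extended to points that arrive later?
- Which Bregman divergences, decomposable or not, have Lipschitz stable diagrams? Theorem 3 gives a sufficient condition, and Remark 2 shows that not all of them do.
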